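\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Classification of the Hirota Solutions of the Extended KP and Boussinesq Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $N$-Hirota solutions of the extended
Kadomtsev-Petviashvili (KP) and Boussinesq equations for every $N$ and
in every dimension. They form three families. The first consists of KP
solitons. The other two, a family of four waves and a resonant family of
arbitrarily many waves, are not reductions to KP, and both have real
regular members. We also give a sharp condition on the equation under
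which every solution built from a finite sum of exponentials reduces to KP.
\end{abstract}

\section{Introduction}

Hirota's method \cite{Hirota} looks for multi-soliton solutions in the
form of finite sums of exponentials. For the KP equation it succeeds with
any number of waves \cite{Satsuma}. For a general bilinear equation it
meets an obstruction at three waves, and Hietarinta \cite{Hietarinta} made
the vanishing of this obstruction a test of integrability. An equation
that fails the test may still have multi-wave solutions with special wave
vectors.

Pekcan \cite{Pekcan06} looked for such solutions of the extended KP (eKP)
and extended Boussinesq (eBo) equations
\begin{gather}
(u_t-6uu_x+u_{xxx})_x+3u_{yy}+au_{tt}+bu_{ty}+c\nabla^2u=0,\label{eKP}\\
u_{tt}-u_{xx}+3(u^2)_{xx}-u_{xxxx}+au_{yy}+bu_{ty}+c\nabla^2u=0,\label{eBo}
\end{gather}
where $\nabla^2$ acts in $m$ further variables. For $c=0$ that paper
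computes the three-wave condition, lists four cases that satisfy it, and
asks whether they satisfy the four-wave condition too. Both equations are
instances of the extended KP-Boussinesq (eKPBo) equation
\begin{equation}\label{eKPBo}
(u_{xxx}-6uu_x)_x+Q(\partial)u=0,
\end{equation}
where $Q$ is any quadratic form in $M$ variables, the first of which is
$x$. The Hirota method was applied to (\ref{eKPBo}) in \cite{Pekcan09}, and
to the $(3+1)$-dimensional KP equation in \cite{Ma}. Ma and Pekcan
\cite{MaPekcan} proved that (\ref{eKPBo}) passes the three-soliton test only
if it is the KP equation, the Boussinesq equation or a reduction of them.
Recently Shi \cite{Shi} proved that an irreducible bilinear equation which
passes this test satisfies all the $N$-soliton conditions. These two
theorems concern conditions that hold identically in the wave vectors. They
do not say which particular waves can be superposed when the test fails.

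In this work we answer that question for all $N$, $M$ and $Q$
(Theorem \ref{main}). Apart from KP solitons there are exactly two
families of solutions, which to our knowledge are new. One of them gives,
for instance, a real regular four-soliton solution of the
$(3+1)$-dimensional good Boussinesq equation with linearly independent wave
vectors. We then drop Hirota's ansatz. Let $q$ be the restriction of $Q$ to
the wave vectors whose $x$-component is zero. We prove that all finite sums
of exponentials solving the bilinear equation reduce to KP if and only if
$\rank q\le2$. If $q$ is real and semidefinite, of any rank, all those with
real exponents reduce to KP (Theorem \ref{sums}). We first fix the notation.

\subsection{The Hirota Direct Method}

All constants are complex unless we say otherwise. We write
$X=(x,x_2,\dots,x_M)$, and $k=k(p)$ is the first component of a wave vector
$p\in\C^M$. Thus $q$ is the restriction of $Q$ to $K=\{p:k(p)=0\}$.

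\vspace{2mm}
\noindent\textbf{Step 1}. \textit{Bilinearization}: With $u=-2w_{xx}$ and
$w=\log f$, equation (\ref{eKPBo}) follows from
\begin{equation}\label{weq}
w_{xxxx}+6w_{xx}^2+Q(\partial)w=0.
\end{equation}

\noindent\textbf{Step 2}. \textit{The Hirota bilinear form}: Multiplied by
$2f^2$, equation (\ref{weq}) becomes
\begin{equation}\label{bil}
P(D)\{f.f\}=0,\qquad P(p)=k^4+Q(p),
\end{equation}
where $P(D)\{e^{p\cdot X}.e^{p'\cdot X}\}=P(p-p')e^{(p+p')\cdot X}$.

\vspace{2mm}
\noindent\textbf{Step 3}. \textit{The ansatz}: Take $p_1,\dots,p_N$ with
$P(p_i)=0$, and with $P(p_i+p_j)\ne0$ for $i\neq j$. Put
$\theta_i=p_i\cdot X+\alpha_i$ and
\begin{equation}\label{ansatz}
f=\sum_{S\subset\{1,\dots,N\}}A_S\prod_{i\in S}e^{\theta_i},\qquad
A_S=\prod_{\substack{i<j\\ i,j\in S}}A_{ij},\qquad
A_{ij}=-\frac{P(p_i-p_j)}{P(p_i+p_j)}.
\end{equation}
We call $f$ an \emph{$N$-Hirota solution} if it solves (\ref{bil}) for all
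phases $\alpha_i$. Resonances, that is, pairs with $A_{ij}=0$, are allowed.

\vspace{2mm}
\noindent\textbf{Step 4}. \textit{Examination of the coefficients}: For
disjoint sets $R$ and $J$, the coefficient of
$\prod_{i\in R}e^{2\theta_i}\prod_{j\in J}e^{\theta_j}$ in $P(D)\{f.f\}$ is
$h_JA_R^2\prod_{i\in R,\,j\in J}A_{ij}$, where
\begin{equation}
h_J=\sum_{S\subset J}A_SA_{J\setminus S}\,
P\Big(\sum_{i\in S}p_i-\sum_{i\in J\setminus S}p_i\Big).
\end{equation}
So $f$ is an $N$-Hirota solution if and only if $h_J=0$ for all $J$. These
are the usual Hirota conditions.

\begin{rem}\label{kzero}
If $k_i=k(p_i)=0$, then $P(p_j+p_i)=-P(p_j-p_i)$, so $A_{ij}=1$ for every
$j$. Then $1+e^{\theta_i}$ is a factor of $f$, and its logarithm drops out
of both $u$ and (\ref{weq}). Hence we assume from now on that all
$k_i\ne0$.
\end{rem}

\begin{defn}
Let $f$ be an exponential sum, that is, a nonzero finite sum
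$\sum c_\alpha e^{\alpha\cdot X}$ with all $c_\alpha\neq0$. Let $L(f)$ be
the complex span of the differences of its exponents $\alpha$, and let
$r(f)$ be the rank of $q$ on $L(f)\cap K$. A solution $f$ of (\ref{bil}) is
of \emph{KP type} if $r(f)\le1$.
\end{defn}

If $r(f)\le1$, then $Q=k\omega+3l^2$ on $L(f)$ for some linear forms
$\omega$ and $l$. Equation (\ref{bil}) for $f$ is then the bilinear KP
equation $(D_x^4+D_xD_T+3D_Y^2)\{f.f\}=0$ along the constant vector fields
$\partial_T=\omega(\partial)$ and $\partial_Y=l(\partial)$.

\section{Applications of the Hirota Direct Method}

\subsection{The Extended KP-Boussinesq (EKPBo) Equation}

We introduce the normalized wave vectors and their squared distances
\begin{equation}
v_i=p_i/k_i,\qquad d_{ij}=\tfrac13Q(v_i-v_j).
\end{equation}
The dispersion relation reads $Q(v_i)=-k_i^2$. Therefore, for any numbers
$\kappa_i$, we have $P(\sum\kappa_iv_i)=3\Pi(\kappa)$, where
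\begin{equation}
\Pi(\kappa)=\tfrac13\Big(\sum\kappa_i\Big)
\Big[\Big(\sum\kappa_i\Big)^3-\sum\kappa_i^3\Big]
-\sum_{i<j}d_{ij}\kappa_i\kappa_j .
\end{equation}
In particular $P(p_i\pm p_j)=\pm3k_ik_j[(k_i\pm k_j)^2-d_{ij}]$, and
\begin{equation}\label{A}
A_{ij}=\frac{(k_i-k_j)^2-d_{ij}}{(k_i+k_j)^2-d_{ij}}.
\end{equation}
It follows that $h_J$ is a nonzero multiple of
\begin{equation}\label{H}
H_J=2^{-|J|}\sum_{\kappa_i=\pm k_i}\Pi(\kappa)
\prod_{i<j}\big[(\kappa_i-\kappa_j)^2-d_{ij}\big],
\end{equation}
where all indices run over $J$. This is a polynomial in the $k_i^2$ and the
$d_{ij}$. If $k_i$ has weight one and $d_{ij}$ has weight two, it is
homogeneous of weight $4+|J|(|J|-1)$. It vanishes for $|J|\le2$, and
\begin{equation}\label{red}
H_J\big|_{k_i=0}=H_{J\setminus\{i\}}\prod_{j\in J\setminus\{i\}}(k_j^2-d_{ij}).
\end{equation}

We call the distances \emph{linear} if $d_{ij}=(\ell_i-\ell_j)^2$ for some
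numbers $\ell_i$. The vectors $v_i-v_1$ span $L(f)\cap K$, and their Gram
matrix is $\frac32(d_{1i}+d_{1j}-d_{ij})$. So the distances are linear
exactly when $r(f)\le1$.

Satsuma's theorem \cite{Satsuma} states that (\ref{ansatz}) is always a
solution when $Q=k\omega+3l^2$. For that equation $\ell_i=l_i/k_i$ and
$k_i$ are free parameters. Hence
\begin{equation}\label{KP}
H_J=0\quad\text{whenever the distances within $J$ are linear.}
\end{equation}
As in Hirota's proof for the KdV equation \cite{Hirota}, we shall compute
$H_J$ from its factors and its weight.

\subsubsection{$N=3$, Three-Hirota Solutions of EKPBo}

Three distances are linear exactly when the irreducible polynomial
\begin{equation}\label{Gamma}
\Gamma_{123}=(d_{12}+d_{13}-d_{23})^2-4d_{12}d_{13}
\end{equation}
vanishes. It is symmetric in the three indices. By (\ref{red}) and
(\ref{KP}), $H_{123}$ is divisible by $k_1^2k_2^2k_3^2\Gamma_{123}$, and
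both have weight ten. The coefficient of $d_{12}^2$ in $H_{123}$ is the
average of $\kappa_1\kappa_2(\kappa_1-\kappa_3)^2(\kappa_2-\kappa_3)^2$,
which is $4k_1^2k_2^2k_3^2$. Thus
\begin{equation}\label{3HC}
H_{123}=4k_1^2k_2^2k_3^2\,\Gamma_{123}.
\end{equation}
This is the known three-wave condition \cite{Pekcan06,Pekcan09} in other
variables. We now solve it for all triples of waves simultaneously.

\begin{defn}
The distances are \emph{pseudo-linear} if the indices split into four
nonempty classes $I_0,I_1,I_2,I_3$, and there are nonzero numbers with
$s_1+s_2+s_3=0$, such that the following holds. Inside each class $d=0$.
For $j=1,2,3$, we have $d=s_j^2$ between $I_0$ and $I_j$, and also between
the two remaining classes.
\end{defn}

The next lemma is a complex version of a theorem of Menger \cite{Menger}
on metric spaces all of whose triangles are degenerate.

\begin{lem}\label{menger}
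We have $\Gamma=0$ for every triple if and only if the distances are linear
or pseudo-linear.
\end{lem}

\begin{proof}
Sufficiency is immediate. Conversely, if $d_{ij}=0$, then
$\Gamma_{ijn}=(d_{in}-d_{jn})^2$, so $d_{in}=d_{jn}$ for all $n$. Hence
$d_{ij}=0$ is an equivalence relation. We keep one index from each class
and call these $0,1,2,\dots$

Choose $s_i$ with $s_i^2=d_{0i}\neq0$. The condition $\Gamma_{0ij}=0$ gives
$d_{ij}=(s_i-\epsilon_{ij}s_j)^2$ with $\epsilon_{ij}=\pm1$. The sign
$\epsilon_{ij}\epsilon_{jn}\epsilon_{in}$ of a triangle does not depend on
the choice of the square roots. If every triangle is positive, we can
choose the roots so that all $\epsilon_{ij}=1$, and the distances are
linear.

Otherwise we may assume $\epsilon_{12}=\epsilon_{13}=\epsilon_{23}=-1$. Then
\[
\Gamma_{123}=-16s_1s_2s_3(s_1+s_2+s_3),
\]
so $s_1+s_2+s_3=0$, and the classes $0,1,2,3$ are pseudo-linear.

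Suppose there is another class $4$. The signs of the four triangles in
$\{1,2,3,4\}$ have product $1$, so a second one is negative, say $124$.
Choose $s_4$ so that $\epsilon_{14}=\epsilon_{24}=-1$. Then
$s_4=-s_1-s_2=s_3$, and $d_{34}\ne0$ forces $\epsilon_{34}=-1$. Now the
triangles $134$ and $234$ give $s_1=s_2=-2s_3$. With $s_1+s_2+s_3=0$ this
yields $s_3=0$, a contradiction.
\end{proof}

\subsubsection{$N=4$, Four-Hirota Solutions of EKPBo}

It remains to treat four waves, numbered $0,1,2,3$, with
\begin{equation}\label{pl}
d_{01}=d_{23}=s_1^2,\quad d_{02}=d_{13}=s_2^2,\quad
d_{03}=d_{12}=s_3^2,\quad s_1+s_2+s_3=0.
\end{equation}
Put $\lambda_i=k_i^2$, $\delta=s_1s_2s_3$,
$\eta=\frac12(s_1^2+s_2^2+s_3^2)$ and
\[
\Lambda=s_1(\lambda_0\lambda_1+\lambda_2\lambda_3)
+s_2(\lambda_0\lambda_2+\lambda_1\lambda_3)
+s_3(\lambda_0\lambda_3+\lambda_1\lambda_2).
\]

\begin{pro}\label{four}
Under (\ref{pl}) we have
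$H_{0123}=-128\,\lambda_0\lambda_1\lambda_2\lambda_3\,\delta\,W$, where
\begin{equation}\label{W}
W=\Lambda+\delta(\lambda_0+\lambda_1+\lambda_2+\lambda_3-\eta).
\end{equation}
\end{pro}

\begin{proof}
By (\ref{red}) and (\ref{3HC}), $H_{0123}$ is divisible by each
$\lambda_i$. If some $s_j=0$, the distances are linear, so by (\ref{KP}) it
is also divisible by $\delta$. The quotient $\widetilde W$ has weight
$16-8-3=5$. It is invariant under the permutations of the four waves, which
permute the $s_j$ as they permute the three pairings in (\ref{pl}).

The Klein four-group fixes each $s_j$. So the part of $\widetilde W$ that
is quadratic in the $\lambda_i$ is a combination of $\sum\lambda_i^2$ and
the three brackets in $\Lambda$, with coefficients linear in $s$. The
linear part is a multiple of $\sum\lambda_i$. The symmetric polynomials on
the plane $\sum s_j=0$ are generated by $\eta$ and $\delta$, and a linear
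form on this plane that is symmetric in $s_2,s_3$ is a multiple of $s_1$.
Hence
\[
\widetilde W=C_1\Lambda+C_2\delta\sum\lambda_i+C_3\delta\eta
\]
with constants $C_1,C_2,C_3$.

Take $(k_1,k_2,k_3)=(1,2,3)$ and $s=(-1,2,-1)$. Then
$d_{ij}=(k_i-k_j)^2$ for $1\le i<j\le3$. In each term of (\ref{H}) two of
these three waves carry the same sign, so each term vanishes. Thus
\[
C_1(-2\lambda_0-22)+C_2(2\lambda_0+28)+6C_3=0
\]
for all $\lambda_0$. This gives $C_2=C_1=-C_3$.

Finally let all $k_i=k$, so that
$H_{0123}=C_1k^8\delta^2(4k^2-\eta)$. The two terms of (\ref{H}) with equal
signs have degree four in $k$. Each of the eight terms with one exceptional
sign equals $-4k^4\delta^2\prod_j(4k^2-s_j^2)$. The other six terms are
\[
-4k^2s_2s_3\,s_1^4(4k^2-s_2^2)^2(4k^2-s_3^2)^2
\]
and its cyclic images, each taken twice. Since $\sum s_j^3=3\delta$, the
coefficient of $k^{10}$ in $H_{0123}$ is
$-128\delta^2-384\delta^2=-512\delta^2$. Hence $C_1=-128$.
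\end{proof}

\subsubsection{Arbitrary $N$, the $N$-Hirota Solutions of EKPBo}

\begin{thm}\label{main}
Let $M$, $N$ and $Q$ be arbitrary. Let $p_1,\dots,p_N$ be as in Step 3,
with all $k_i\ne0$. Then (\ref{ansatz}) is an $N$-Hirota solution if and
only if one of the following holds.

\vspace{1mm}
\noindent\textbf{Case I.} The distances are linear.

\vspace{1mm}
\noindent\textbf{Case II.} The distances are pseudo-linear, $k_i$ takes a
single value $k^{(j)}$ on each class $I_j$, and $W=0$ for
$\lambda_j=(k^{(j)})^2$.

\vspace{1mm}
\noindent\textbf{Case III.} The distances are pseudo-linear and, for a
suitable numbering of the classes, $k_i$ takes a single value $k^{(j)}$ on
$I_j$ for $j=1,2,3$, with
\[
(s_1,s_2,s_3)=\pm\big(k^{(2)}-k^{(3)},\ k^{(3)}-k^{(1)},\ k^{(1)}-k^{(2)}\big).
\]
The size of $I_0$ and the values of $k_i$ on it are arbitrary.

\vspace{1mm}
\noindent In Case I the solution is of KP type. In Cases II and III we have
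$r(f)=3$.
\end{thm}

\begin{proof}
\textit{Necessity.} By (\ref{3HC}) and Lemma \ref{menger}, either Case I
holds or the distances are pseudo-linear. In the second situation
Proposition \ref{four} gives $W=0$ for every choice of one wave from each
class. If $k_i$ is constant on every class, we are in Case II.

Otherwise some class, say $I_0$, contains two different values of $k_i$.
They are not opposite, because $d_{ij}=0$ and $P(p_i+p_j)\ne0$. So
$W=W_1\lambda_0+W_0$ vanishes for two values of $\lambda_0$. Hence, for any
representatives of the other three classes,
\begin{align*}
W_1&=s_1\lambda_1+s_2\lambda_2+s_3\lambda_3+\delta=0,\\
W_0&=s_1\lambda_2\lambda_3+s_2\lambda_1\lambda_3+s_3\lambda_1\lambda_2
+\delta(\lambda_1+\lambda_2+\lambda_3-\eta)=0.
\end{align*}
By the first equation $k_i^2$ is constant on each of $I_1,I_2,I_3$, and
therefore so is $k_i$. We eliminate $\lambda_3$ with the first equation,
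and use $s_3^2=s_1^2+2s_1s_2+s_2^2=\eta+s_1s_2$. This gives
\begin{align*}
s_3W_0&=-s_1s_2\big[(\lambda_1-\lambda_2)^2-2s_3^2(\lambda_1+\lambda_2)+s_3^4\big]\\
&=-s_1s_2\big[(k^{(1)}-k^{(2)})^2-s_3^2\big]\big[(k^{(1)}+k^{(2)})^2-s_3^2\big].
\end{align*}
The last bracket is nonzero by the assumption of Step 3. So
$k^{(1)}-k^{(2)}=\pm s_3$, and similarly for the cyclic images. The three
differences add up to zero. If one of the three signs differed from the
other two, the corresponding $s_j$ would vanish. Thus we are in Case III.

\textit{Sufficiency.} Case I is (\ref{KP}).

In Case II, one representative from each class gives a four-Hirota
solution, by (\ref{3HC}) and Proposition \ref{four}. Replace every $p_i$ by
the representative of its class. This changes no $k_i$ and no $d_{ij}$, and
hence no $H_J$. Since $A_{ij}=0$ inside a class, the new function
(\ref{ansatz}) is the four-Hirota solution with other phase constants. So
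all $H_J$ vanish.

In Case III we have $d_{ij}=(k_i-k_j)^2$ for all $i,j\notin I_0$. If $J$
has at least three elements outside $I_0$, two of them carry the same sign
in each term of (\ref{H}), and $H_J=0$. Otherwise $J$ meets at most three
classes. Then its distances are linear and (\ref{KP}) applies.

Finally, for pseudo-linear distances $r(f)$ is the rank of the $3\times3$
matrix with diagonal entries $s_j^2$ and other entries $-s_is_j$. Its
determinant is $-4\delta^2\neq0$.
\end{proof}

By (\ref{A}), $A_{ij}\ne1$, and $d_{ij}$ is determined by $k_i$, $k_j$ and
$A_{ij}$. So no choice of $\partial_T$ and $\partial_Y$ turns a family in
Case II or III into solutions of the KP equation. The proof also gives the
following.

\begin{cor}
The conditions for three and four waves imply those for any number of
waves. An $N$-Hirota solution without resonances is of KP type unless
$N=4$.
\end{cor}

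We next construct the wave vectors of Case II.

\begin{pro}\label{exist}
Equation (\ref{eKPBo}) has an $N$-Hirota solution that is not of KP type if
and only if $\rank q\geq3$. In that case it has a four-Hirota solution
without resonances whose wave vectors are linearly independent.
\end{pro}

\begin{proof}
The rank condition is necessary because $r(f)=3$. Conversely, take a
three-dimensional subspace $Y\subset K$ on which $q$ is nondegenerate. Take
a vector $e$ that is $Q$-orthogonal to $Y$ and has $k(e)=1$, and put
$\mu=Q(e)$. Fix nonzero $s_j$ with sum zero and put $\rho_j=\delta/s_j$, so
that $\sum\rho_j=-\eta$. Choose an orthogonal basis $e_1,e_2,e_3$ of $Y$
with $Q(e_j)=-\frac34\rho_j$. For $z\in\C^3$ and $i=0,1,2,3$ put
\[
v_i=e+\sum_{j=1}^3(z_j+\chi_{ij})e_j,\qquad k_i^2=\lambda_i=-Q(v_i),
\]
where $\chi_{ij}=1$ if $i\in\{0,j\}$ and $\chi_{ij}=-1$ otherwise. These
vectors are independent and satisfy (\ref{pl}). Moreover
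\[
\sum_i\chi_{ij}\lambda_i=6\rho_jz_j,\qquad
\sum_i\lambda_i=3\sum_j\rho_jz_j^2-4\mu-3\eta .
\]
Since $\Lambda=\frac14\sum_js_j(\sum_i\chi_{ij}\lambda_i)^2$, we obtain
\begin{equation}\label{quadric}
W=4\delta\Big(3\sum_j\rho_jz_j^2-\mu-\eta\Big).
\end{equation}
So $W=0$ is an irreducible quadric in $z$. On it
\[
\lambda_i=-\tfrac34\mu-\tfrac12\eta+\tfrac32\sum_j\chi_{ij}\rho_jz_j ,
\]
which is not identically zero. The product of the numerator and the
denominator of (\ref{A}) is
$(\lambda_i-\lambda_j)^2-2d_{ij}(\lambda_i+\lambda_j)+d_{ij}^2$. Its
quadratic part in $z$ has rank one, so it does not vanish identically on
the quadric either. A general point of the quadric gives the solution.
\end{proof}

We illustrate the two new families by real solutions.

\vspace{2mm}
\noindent\textbf{i) $N=4$, Case II.} For $\nu>0$ consider the good
Boussinesq equation
\begin{equation}\label{good}
u_{tt}-\nu u_{xx}-u_{yy}-u_{zz}+u_{xxxx}-3(u^2)_{xx}=0.
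\end{equation}
Take real $\beta\ne\beta'$ with $4\beta\beta'=\nu$, put
$\gamma=\beta-\beta'$, and let
\begin{align*}
\theta_{0,1}&=\sqrt{\beta'^2+\nu/2}\;(x\pm\gamma y+\beta t)+\alpha_{0,1},\\
\theta_{2,3}&=\sqrt{\beta^2+\nu/2}\;(x\pm\gamma z+\beta't)+\alpha_{2,3}.
\end{align*}
The dispersion relation holds. We have $d_{01}=d_{23}=-4\gamma^2/3$, and
the other distances are $-\gamma^2/3$. So (\ref{pl}) holds with
$(s_1,s_2,s_3)=(2s,-s,-s)$, where $s^2=-\gamma^2/3$. Here
\[
W=2s\big[(\lambda_0-\lambda_2)^2+s^2(2\lambda_0+2\lambda_2-3s^2)\big].
\]
This vanishes, because $(\lambda_0-\lambda_2)^2=\gamma^2(\gamma^2+\nu)$ and
$2\lambda_0+2\lambda_2=2\gamma^2+3\nu$. All $A_{ij}$ are positive by
(\ref{A}). So for real phases $f>0$, and $u$ is smooth and bounded. The
four wave vectors are linearly independent.

\vspace{2mm}
\noindent\textbf{ii) Any $N\ge4$, Case III.} Consider
\[
(u_t-6uu_x+u_{xxx})_x+3(u_{y_1y_1}+u_{y_2y_2}-u_{y_3y_3})=0 .
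\]
For $\mathbf l=(l_1,l_2,l_3)$ write $[\mathbf l]=l_1^2+l_2^2-l_3^2$, and let
\[
\theta_i=k_i\big(x+\mathbf l_i\cdot\mathbf y-(k_i^2+3[\mathbf l_i])t\big)+\alpha_i .
\]
We choose
\[
(k_1,k_2,k_3)=(1,2,3),\quad \mathbf l_1=(1,1,1),\quad
\mathbf l_2=(2,0,0),\quad \mathbf l_3=(1,-1,1).
\]
For $i\ge4$ we take $\mathbf l_i=0$ and any distinct $k_i>4$. Then
$d_{ij}=[\mathbf l_i-\mathbf l_j]$, and Case III holds with
$(s_1,s_2,s_3)=(-1,2,-1)$. All $A_{ij}\geq0$, so $u$ is again smooth and
bounded. It consists of $N-3$ parallel KdV solitons crossing a resonant
triple.

\subsection{The EKP and EBo Equations}

For (\ref{eKP}) and (\ref{eBo}) the form $Q$ is, respectively,
\[
k\omega+3l^2+a\omega^2+b\omega l+c\sum_{j=1}^m r_j^2,\qquad
k^2-\omega^2-al^2-b\omega l-c\sum_{j=1}^m r_j^2 .
\]
We take the non-integrable cases, $a\ne b^2/12$ for eKP and $a\ne b^2/4$
for eBo.

For $c=0$ we have $M=3$ and $\rank q=2$. Cases II and III cannot occur, and
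Case I says that $L(f)\ne\C^3$.

\begin{cor}
Let $c=0$. For every $N$, the function (\ref{ansatz}) is an $N$-Hirota
solution of the non-integrable eKP or eBo equation if and only if the wave
vectors with $k_i\neq0$ lie in one plane through the origin.
\end{cor}

This answers the question of \cite{Pekcan06}. The cases $k_i=\omega_i$,
$k_i=l_i$ and $\omega_i=l_i$ listed there are three such planes, so they
give solutions for all $N$. In the remaining case $k_1=k_2=0$, the function
$u$ is a two-wave solution by Remark \ref{kzero}.

For $c\ne0$ we have $\rank q=m+2\ge3$, so Proposition \ref{exist} applies.
By (\ref{quadric}), the three-wave conditions no longer imply the
four-wave condition. The new solutions can be real and regular. Indeed, let
$a>b^2/12$, $c<0$ and $m\ge2$ in eKP. On the subspace $l=-b\omega/6$,
$r_3=\dots=r_m=0$, completing the square in $\omega$ gives the quadratic
form of (\ref{good}) with $\nu=3/(12a-b^2)$. So example i) carries over.

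\section{Solutions Without the Hirota Ansatz}

General resonant solitons and some breathers are given by exponential sums
that need not have the form (\ref{ansatz}). For these we prove the
following.

\begin{thm}\label{sums}
Let $f$ be an exponential sum that solves (\ref{bil}).

\noindent\textbf{(a)} If $r(f)\le2$, and in particular if $\rank q\le2$,
then $f=gF$. Here $g$ and $F$ are exponential sums solving (\ref{bil}), $g$
does not depend on $x$, and $F$ is of KP type. Thus $u=-2(\log F)_{xx}$.

\noindent\textbf{(b)} If $q$ is real and semidefinite, of any rank, and the
exponents of $f$ are real, then $f$ is of KP type.
\end{thm}

Part (a) covers the $(3+1)$-dimensional KP equations. Part (b) covers KP
with a Laplacian in any number of transverse variables.

Part (a) fails for every $Q$ with $\rank q\ge3$. Indeed, the solution of
Proposition \ref{exist} has $r(f)=3$. Its Newton polytope is a
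parallelepiped with edges $p_i\notin K$, so it has no nonconstant factor
independent of $x$, other than single exponentials. Example i) shows that
semidefiniteness cannot be dropped from (b).

We need two local lemmas. The first is the compatibility condition of the
Painlev\'e test of Weiss, Tabor and Carnevale \cite{WTC}.

\begin{lem}\label{pole}
Let $Q(\partial)=\partial_y^2+\partial_z^2+\partial_x\partial_T$, where
$x,y,z$ are among the coordinates and $\partial_T$ is any constant vector
field. Let $f$ be a holomorphic solution of (\ref{bil}) near a point where
$f=0$ and $f_x\ne0$. Write its zero set as $x=\phi(y,z,\dots)$. Then
$\phi_{yy}\phi_{zz}=\phi_{yz}^2$.
\end{lem}

\begin{proof}
Write $\partial_T=\mu\partial_x+2B$, where the vector field $B$ has no
$x$-component. Put $\Delta=\partial_y^2+\partial_z^2$ and
\[
G=\mu-2B\phi+\phi_y^2+\phi_z^2,\qquad
V=\phi_y\partial_y+\phi_z\partial_z-B,\qquad R=\Delta\phi .
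\]
We use $\zeta=x-\phi$ in place of $x$, and a prime for $\partial_\zeta$.
Then (\ref{weq}) reads
\[
w''''+6(w'')^2+Gw''-(2V+R)w'+\Delta w=0,
\]
with $w=\log\zeta+\sum_{n\ge0}w_n\zeta^n$. The coefficients of $\zeta^{-2}$
and $\zeta^{-1}$ give $w_2=-G/24$ and $w_3=-R/72$. In the coefficient of
$\zeta^2$ the terms with $w_6$ cancel, leaving
\[
216w_3^2+(288w_2+12G)w_4-3(2V+R)w_3+\Delta w_2=0.
\]
This is $2R^2+2VR=\Delta G$. On the other hand
$\Delta G=2VR+2(\phi_{yy}^2+2\phi_{yz}^2+\phi_{zz}^2)$, and the claim
follows.
\end{proof}

\begin{lem}\label{cross}
Let $h_1,h_2$ vanish at a point where $\partial_xh_1$ and $\partial_xh_2$
are nonzero. Then no holomorphic solution $f\not\equiv0$ of (\ref{bil})
near this point is divisible by $h_1h_2$.
\end{lem}

\begin{proof}
Otherwise the lowest homogeneous part $f_*$ of $f$ at the point has the
form $Cx^n+(\text{lower powers of }x)$, with $n\geq2$ and $C\not\equiv0$.
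The terms of lowest degree in (\ref{bil}) give $D_x^4\{f_*.f_*\}=0$. But
the coefficient of $x^{2n-4}$ in this expression is $12n(n-1)C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}(a)]
We may assume that $r(f)=2$. After multiplying by an exponential, we may
also assume that $0$ is an exponent of $f$. Let $\gamma_1,\dots,\gamma_n$
be a basis of the abelian group generated by the exponents. Equation
(\ref{bil}) amounts to the relations
\begin{equation}\label{coeff}
\sum_{\alpha+\alpha'=\beta}c_\alpha c_{\alpha'}P(\alpha-\alpha')=0
\quad\text{for all }\beta .
\end{equation}
So we may treat the $X_j=\gamma_j\cdot X$ as independent variables, pulling
back $k$ and $Q$ by the surjection $\C^n\to L(f)$. This preserves the
numbers $r(\cdot)$. Now $\rank q=2$, and $f$ lies in the unique
factorization domain $\mathcal R=\C[e^{\pm X_1},\dots,e^{\pm X_n}]$. If
$\partial_x=0$ we take $F=1$. Otherwise $Q$ has the form of Lemma
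\ref{pole} in suitable linear coordinates. Let $E$ be the span of
$\partial_x,\partial_y,\partial_z$.

Newton polytopes add under multiplication. This gives the following fact.
\begin{itemize}
\item[$(*)$] If $h$ divides $h'$ in $\mathcal R$, and the exponents of $h'$
lie in the Newton polytope of $h$, then $h'/h$ is a constant.
\end{itemize}

Let $h_1,\dots,h_m$ be the irreducible factors of $f$ on whose exponents
$k$ is not constant. Then $f=gF$, where $g$ is independent of $x$ and $F$
is $h_1\cdots h_m$ times an exponential. By $(*)$, $h_i$ divides neither
$\partial_xh_i$ nor any nonempty proper subsum of $h_i$. So these functions
are nonzero at a general point of $\{h_i=0\}$. By Lemma \ref{cross}, no
factor $h_i$ is repeated.

\textit{Each factor is cylindrical.} Let $E_i$ be the space of all
$\xi\in E$ for which $\alpha\cdot\xi$ has the same value for all exponents
$\alpha$ of $h_i$. Note that $\partial_x\notin E_i$. Lemma \ref{pole}
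applies at a general point $X$ of $\{h_i=0\}$. It says that the section of
this hypersurface by $X+E$ is a developable surface, and such a surface is
ruled near a general point. Hence $h_i(X+s\xi)\equiv0$ for some
$0\ne\xi\in E$. If we group the terms of $h_i$ by the value of
$\alpha\cdot\xi$, each group must vanish at $X$. No proper subsum vanishes
there, so there is only one group. Thus $E_i\ne0$.

\textit{The factors have a common direction.} Suppose that there are
$\xi_1\in E_1\setminus E_2$ and $\xi_2\in E_2\setminus E_1$. For almost
every $X$, the function $s\mapsto h_1(X+s\xi_2)$ is an exponential sum with
at least two exponents, so it has a zero $s'$. For almost every $X$ this
line also misses the set $\{h_1=\partial_xh_1=0\}$, which has codimension
at least two. In the same way $h_2(X+s''\xi_1)=0$ for some $s''$, with
$\partial_xh_2\neq0$ at that point.

Translation along $\xi_i$ multiplies $h_i$ and $\partial_xh_i$ by a nonzero
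constant. So at $X+s''\xi_1+s'\xi_2$ both $h_1$ and $h_2$ vanish, with
nonzero $x$-derivatives. This contradicts Lemma \ref{cross}.

Hence the spaces $E_i$ are totally ordered by inclusion. If $m\ge1$ they
therefore contain a common vector $\xi$ that is not a multiple of
$\partial_x$. This vector annihilates $L(F)$. So the $y$- and
$z$-components are linearly dependent on $L(F)\cap K$, and $r(F)\le1$. If
$m=0$, then $L(F)=0$.

\textit{Both factors are solutions.} By (\ref{weq}),
\[
\frac{P(D)\{F.F\}}{F^2}=-\frac{P(D)\{g.g\}}{g^2}.
\]
Since $F$ and $g$ are coprime, $F^2$ divides $P(D)\{F.F\}$, and by $(*)$
the quotient is constant. If $\alpha$ is a vertex of the Newton polytope of
$F$, the exponent $2\alpha$ occurs in $F^2$. It does not occur in
$P(D)\{F.F\}$, because $P(0)=0$. So the constant is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}(b)]
By (\ref{coeff}), the subsum $f_\Phi$ over any face $\Phi$ of the Newton
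polytope of a solution is again a solution. Let $\alpha$ be an endpoint of
an edge, and let $\alpha+p$ be the next exponent on that edge. Taking
$\beta=2\alpha+p$ in (\ref{coeff}) gives $P(p)=0$.

Suppose first that $g$ is a solution with real exponents and
$L(g)\subset K$. Then its edge directions satisfy $q(p)=0$. Since $q$ is
semidefinite, they lie in the kernel of $q$. The edges span $L(g)$, so
\begin{equation}\label{rad}
L(g)\subset\ker q .
\end{equation}

Now suppose that $r(f)\ge2$. By (\ref{rad}), $k$ does not vanish
identically on $L(f)$. Write $q=\pm\sum l_j^2$ with real linear forms
$l_j$, extended to $\mathbb R^M$. For two of them, say $l_1$ and $l_2$, the
map $(k,l_1,l_2)$ sends the Newton polytope of $f$ onto a set with interior
in $\mathbb R^3$. Every nonempty fibre has a vertex, which lies in a face
of dimension at most three. So some three-dimensional face $\Phi$ is mapped
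injectively. Then $q$ is definite on the real part of the plane
$L(f_\Phi)\cap K$, and $r(f_\Phi)=2$.

By part (a) and its proof, $f_\Phi=gF$, where $r(F)\le1$, the exponents of
$g$ are real, and $L(g)\subset L(f_\Phi)\cap K$. By (\ref{rad}), $L(g)=0$.
Hence $r(f_\Phi)=r(F)\le1$, a contradiction.
\end{proof}

\section{Conclusion}

We have solved the Hirota conditions of the eKPBo equation, and hence of
the eKP and eBo equations, for every number of waves and every number of
variables. The three-wave condition makes the distances $d_{ij}$ linear or
pseudo-linear. Linear distances give KP solitons. Pseudo-linear distances
give the four-wave family $W=0$ and a resonant family with arbitrarily many
waves. Solutions that do not reduce to KP exist exactly when
$\rank q\ge3$, and this threshold is the same for arbitrary exponential
sums.

An exception in dimension four also appears in the work of Beauville and
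Debarre \cite{BD} on second order theta functions, for curves of genus four
with a vanishing theta constant. We expect Case II to be a degeneration of
it, but we have neither used nor proved this. For $\rank q\ge3$, the
exponential sums that are covered by neither Theorem \ref{main} nor Theorem
\ref{sums} remain unclassified.

\end{document}
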